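\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Two scale Navier--Stokes systems by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Debussche and Hofmanov\'a proved that the slow component of a slow-fast Navier--Stokes system in three dimensions converges in law to an equation with an It\^o--Stokes drift and a transport noise, whose driving rough path need not be the Stratonovich lift. We give a simpler proof of this theorem. One integration by parts in time turns the slow equation into an It\^o equation with a small error, in which we pass to the limit directly. The rough formulation is checked afterwards, for the limit alone. The argument uses neither the convergence of the rough driver nor any rough path estimate uniform in the scaling parameter.

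\medskip
\textbf{Keywords:} Navier--Stokes equations, diffusion approximation, transport noise, It\^o--Stokes drift, rough paths
\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic models of the ocean and the atmosphere often represent the unresolved scales by a noise of transport type. Such models were derived from physical principles in \cite{M14,H15}. In the approach of \cite{M14} the noise is accompanied by an additional advection, the It\^o--Stokes drift. One way to justify these equations, in the spirit of \cite{MTE01}, is to start from a system with two time scales and let their ratio $\eps$ tend to zero. For the Navier--Stokes equations on $\mathbb{T}^3$ this system is
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_t u^\eps&=Au^\eps+b(u^\eps+v^\eps,u^\eps),\\
dv^\eps&=\big[\eps^{-1}Cv^\eps+Av^\eps+b(u^\eps+v^\eps,v^\eps)\big]dt+\eps^{-1}Q^{1/2}dW .
\end{aligned}
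\end{equation}
Here $A$ is the Stokes operator, $b$ is the convective term, $C$ is a damping and $Q^{1/2}W$ is a spatially regular Wiener process.

Two dimensional models of this kind were treated by Flandoli and Pappalettera \cite{FP21,FP22}. Debussche and Pappalettera \cite{DP} found the limit of \eqref{eq:sys} by the perturbed test function method of \cite{PSV77}, assuming that $C$ is symmetric, has a smoothing effect and commutes with $Q$. Debussche and Hofmanov\'a \cite{DH} removed these three restrictions by means of unbounded rough drivers \cite{BG17,HLN19}, and showed that the limit noise then carries an area correction. Since then, rough paths have been applied to fractional noises in \cite{LS26,LT26}, and perturbed test functions to prescribed Markov advection in bounded domains in \cite{DHM26}. To our knowledge, the proof in \cite{DH} is the only one available for their theorem in its full generality. The purpose of this paper is to give a simpler one.

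\subsection{Summary of main results and ideas}

As in \cite{DH}, write $v^\eps=\eps^{-1/2}w^\eps+r^\eps$, where
\begin{align}
\partial_t u^\eps&=Au^\eps+b(u^\eps+\eps^{-1/2}w^\eps+r^\eps,u^\eps), & u^\eps(0)&=u_0^\eps,\label{eq:u}\\
dw^\eps&=\eps^{-1}Cw^\eps dt+\eps^{-1/2}Q^{1/2}dW, & w^\eps(0)&=0,\label{eq:w}\\
\partial_t r^\eps&=\eps^{-1}Cr^\eps+Av^\eps+b(u^\eps+v^\eps,v^\eps), & r^\eps(0)&=v_0^\eps.\label{eq:r}
\end{align}
Put $G:=(-C)^{-1}$ and $B:=GQ^{1/2}W$, and let $\mu$ be the invariant measure of \eqref{eq:w}. The limit is described by
\begin{equation}\label{eq:rD}
\bar r:=\int Gb(w,w)\,d\mu(w),\qquad D:=\int w\otimes Gw\,d\mu(w),
\end{equation}
and by the following lift of $B$, in which the integral is It\^o's:
\begin{equation}\label{eq:lift}
B^1_{st}:=B_t-B_s,\qquad B^2_{st}:=\int_s^t(B_\tau-B_s)\otimes dB_\tau+(t-s)D .
\end{equation}
The main theorem of \cite{DH} is the following. Its precise form is Theorem~\ref{thm:main}.

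\begin{theorem}\label{thm:intro}
Let $u_0^\eps$ and $\eps^{1/2}v_0^\eps$ be bounded in $L^2$. Then \eqref{eq:u}--\eqref{eq:r} has solutions with uniform energy bounds. For any such solutions, $u^\eps$ converges in law along a subsequence to a rough path solution of
\begin{equation}\label{eq:lim}
du=\big[Au+b(u,u)+b(\bar r,u)\big]dt+b(\ast dB,u),
\end{equation}
where $\ast dB$ stands for integration against the rough path \eqref{eq:lift}.
\end{theorem}

The proof in \cite{DH} first shows that the canonical lift of $\eps^{-1/2}\int_0^\cdot w^\eps$ converges to \eqref{eq:lift}, with a pathwise bound uniform in $\eps$. It then estimates the rough remainder of $u^\eps$ uniformly in $\eps$, by smoothing operators and an absorption argument on short random intervals. From this it derives a small moment of the $p$-variation of $u^\eps$, and it concludes by the Jakubowski--Skorokhod theorem and lower semicontinuity of the remainder.

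We bypass these steps. The process $z^\eps:=\eps^{1/2}Gw^\eps$ is small, and $\eps^{-1/2}w^\eps dt=dB-dz^\eps$. Integrating $b(dz^\eps,u^\eps)$ by parts and using \eqref{eq:u} gives
\begin{equation}\label{eq:idea}
\eps^{-1/2}b(w^\eps,u^\eps)\,dt=b(dB,u^\eps)+b\big(Gw^\eps,b(w^\eps,u^\eps)\big)dt+\text{terms with a factor }z^\eps .
\end{equation}
Nothing on the right is singular, so tightness follows from the Burkholder--Davis--Gundy inequality. The tensor $w^\eps\otimes w^\eps$ converges weakly to its mean under $\mu$, and this single fact produces both $\bar r$ and $D$. Since $u^\eps$ converges strongly, the limit solves an It\^o equation. For a solution of an It\^o equation, Kolmogorov's criterion supplies the increment bounds that are hard to obtain pathwise. One application of the sewing lemma then gives the rough formulation. All this is done in Section~\ref{s:limit}.

The individual tools are known. Splitting a driver into a semimartingale and a small process, and integrating by parts, is the approach of Kurtz and Protter to Wong--Zakai corrections \cite[Section~5]{KP91}; see \cite{Ga13} for infinite dimensional drivers. The boundary term in \eqref{eq:idea} is essentially the first corrector of \cite{DP}. We need no second corrector and no Poisson equation, and we impose no symmetry or smoothing on $C$. The way $\bar r$ is read off from \eqref{eq:r} is taken from \cite{DH}. The passage from an It\^o to a rough equation adapts \cite[Section~5.1]{FH14} and uses an algebraic identity from \cite{HLN19}. What is new is that these tools prove the theorem with no rough analysis of the approximating system.

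Two further sections make the treatment complete. Section~\ref{s:exist} constructs the solutions for fixed $\eps$, a step omitted in \cite{DH}. Section~\ref{s:driver} gives a short proof of the other theorem of \cite{DH}, the convergence of the rough driver. It is not used for Theorem~\ref{thm:intro}.

\section{Preliminaries}

\subsection{Function spaces, operators and noise}\label{s:spaces}

Fix $T>0$. Let $H$ be the space of divergence free fields in $L^2(\mathbb{T}^3;\mathbb{R}^3)$ with mean zero. Let $\mathbb{P}$ be the Leray projection, $A=\nu\Delta$ with $\nu>0$, and $b(f,g)=-\mathbb{P}(f\cdot\nabla g)$. For $m\in\mathbb{R}$, the space $H^m$ has norm $\|f\|_m=\|(-A)^{m/2}f\|_H$. We use a real trigonometric orthonormal basis $(e_k)$ of $H$. Tensor products of Hilbert spaces carry the Hilbert--Schmidt norm. For a random element $X$ of a Hilbert space, $|X|_q$ is its norm in $L^q(\Omega)$.

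Fix $\theta_0\in(5/2,3)$ and $\sigma>7/2$. We have $\langle b(f,g),g\rangle=0$ and, by Sobolev embedding,
\begin{equation}\label{eq:b}
\|b(f,g)\|_{-\theta_0}\lesssim\|f\|_0\|g\|_0,\qquad
\|b(f,g)\|_{-2}\lesssim\|f\|_0\|g\|_1,\qquad
\|b(f,g)\|_{-1}\lesssim\|f\|_1\|g\|_1 .
\end{equation}

The process $W$ is a cylindrical Wiener process on $H$. The operator $Q$ is symmetric and nonnegative, and $C$ generates a strongly continuous semigroup on $H^\sigma$. Throughout the paper we assume that, for some $\iota>0$ and $\gamma\ge0$,
\begin{equation}\label{eq:ass}
\begin{gathered}
\|e^{Ct}\|_{\mathcal L(H^\sigma)}\lesssim e^{-\iota t},\qquad
G=(-C)^{-1}\text{ is bounded on }H^\sigma\text{ and on }H^{-\theta_0},\\
-\langle Cx,x\rangle\gtrsim\|x\|_\gamma^2\ \text{ on the domain of }C,\qquad
Q^{1/2}:H\to H^\sigma\text{ is Hilbert--Schmidt}.
\end{gathered}
\end{equation}
These are the assumptions of \cite{DH}, except that their conditions (2.2) and (2.6) are not needed. By interpolation, $G$ is bounded on $H^m$ for $-\theta_0\le m\le\sigma$.

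The process $B$ is a Wiener process in $H^\sigma$. The solution of \eqref{eq:w} is the stochastic convolution, which is Gaussian and continuous in $H^\sigma$. Its invariant measure $\mu$ is the law of $\int_0^\infty e^{Ct}Q^{1/2}dW_t$, and we denote the covariance of $\mu$ in $H$ by $Q_\infty$. See \cite[Chapters~5 and~11]{DPZ14} for these facts.

\begin{lemma}\label{l:b}
For $|m|\le2$, the map $\varphi\otimes g\mapsto b(g,\varphi)$ extends to a bounded linear map $H^m\otimes H^\sigma\to H^{m-1}$. In particular $\|b(g,\varphi)\|_{m-1}\lesssim\|g\|_\sigma\|\varphi\|_m$. For $-1\le m\le2$,
\[
A^2(f\otimes g,\varphi):=b(g,b(f,\varphi))
\]
extends to a bounded bilinear map $(H^\sigma\otimes H^\sigma)\times H^m\to H^{m-2}$.
\end{lemma}

\begin{proof}
Let $\kappa_k\in\mathbb{Z}^3$ be the frequency of $e_k$, let $h_k=e_k/\|e_k\|_\sigma$, and let $L_k=b(h_k,\cdot)$. Multiplication by a Fourier mode of frequency $\kappa\ne0$ has norm $\lesssim|\kappa|^{|m|}$ on the Sobolev space of order $m$. Since $h_k$ is divergence free, $L_k$ is such a multiplication followed by a divergence and by $\mathbb{P}$. Hence
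\[
\sum_k\|L_k\|^2_{\mathcal L(H^m,H^{m-1})}\lesssim\sum_k|\kappa_k|^{2|m|-2\sigma}<\infty .
\]
The two maps are $\sum_k\varphi_k\otimes h_k\mapsto\sum_kL_k\varphi_k$ and $(\sum_{k,\ell}c_{k\ell}h_k\otimes h_\ell,\varphi)\mapsto\sum_{k,\ell}c_{k\ell}L_\ell L_k\varphi$. Both are bounded by the Cauchy--Schwarz inequality.
\end{proof}

In particular, $\bar r\in H^1$ and $D\in H^\sigma\otimes H^\sigma$.

\subsection{Rough path theory}\label{s:RP}

For a path $g$ we write $\delta g_{st}=g_t-g_s$, and for a two-index map $\delta g_{s\theta t}=g_{st}-g_{s\theta}-g_{\theta t}$. Fix $\alpha\in(1/3,1/2)$ and $p=1/\alpha$, and let $[g]_\alpha=\sup_{s<t}\|g_{st}\|/|t-s|^\alpha$. A \emph{rough path} in a Hilbert space $E$ is a pair $X=(X^1,X^2)$ with values in $E\times(E\otimes E)$ such that $[X^1]_\alpha+[X^2]_{2\alpha}<\infty$ and Chen's relation holds:
\[
\delta X^1=0,\qquad\delta X^2_{s\theta t}=X^1_{s\theta}\otimes X^1_{\theta t}.
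\]
The space of rough paths is $\mathcal C^\alpha([0,T];E)$. Our H\"older bounds hold for every $\alpha<1/2$, so it makes no difference if H\"older spaces are defined as closures of smooth maps.

A \emph{control} is a continuous superadditive function $\omega(s,t)\ge0$ that vanishes on the diagonal. If $\|g_{st}\|\lesssim\omega(s,t)^\zeta$ with $\zeta\ge3/p$, then $g$ has finite $p/3$-variation. We say that $g$ has \emph{locally} finite $p/3$-variation if this holds on each interval of a finite covering of $[0,T]$. The \emph{Riemann sums} of $g$ are the sums $\sum_{[s,t]\in\pi}g_{st}$ over partitions $\pi$ of an interval. We use two standard results.

\medskip\noindent
\textbf{Kolmogorov's criterion} \cite[Theorems~3.1 and~3.3]{FH14}. \emph{Let $\alpha<\beta\le1/2$. Let $X$ be a continuous random pair satisfying Chen's relation and $|X^k_{st}|_q\le K_q|t-s|^{k\beta}$ for $k=1,2$ and all $q<\infty$. Then $[X^k]_{k\alpha}$ has moments of all orders. If $\tilde X$ is a second such pair and $|X^k_{st}-\tilde X^k_{st}|_q\le\lambda K_q|t-s|^{k\beta}$ for all $q$, then $\big|[X^k-\tilde X^k]_{k\alpha}\big|_q\lesssim\lambda$.}

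\medskip
By the Burkholder--Davis--Gundy inequality, the criterion applies with $\beta=1/2$ to the It\^o lift of any martingale $\int\Psi\,dB$ whose integrand is bounded in operator norm. In particular, \eqref{eq:lift} is a rough path in $H^\sigma$.

\medskip\noindent
\textbf{Sewing lemma} (\cite[Lemma~4.2]{FH14}; for general controls, \cite[Lemma~B.1]{HLN19}). \emph{Let $g$ be a continuous two-index map into a Banach space, with $\|\delta g_{s\theta t}\|\lesssim\omega(s,t)^\zeta$ for a control $\omega$ and some $\zeta>1$. Then the Riemann sums of $g$ over $[s,t]$ converge as the mesh tends to zero, and their limit $I_{st}$ satisfies $\|g_{st}-I_{st}\|\lesssim\omega(s,t)^\zeta$.}

\section{Rough formulation of the problem}

Given a rough path $Y$ in $H^\sigma$, set $\bA^1_{st}\varphi=b(Y^1_{st},\varphi)$ and $\bA^2_{st}\varphi=A^2(Y^2_{st},\varphi)$. By Lemma~\ref{l:b} and Chen's relation, this is an unbounded rough driver. That is, $\delta\bA^1=0$, $\delta\bA^2_{s\theta t}=\bA^1_{\theta t}\bA^1_{s\theta}$, and
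\begin{equation}\label{eq:urd}
\|\bA^k_{st}\|_{\mathcal L(H^{-m},H^{-m-k})}\lesssim|t-s|^{k\alpha},\qquad k=1,2,\quad 0\le m\le3-k .
\end{equation}
The \emph{remainder} of a triple $(u,r,Y)$ is
\begin{equation}\label{eq:rem}
u^\natural_{st}:=\delta u_{st}-\int_s^t\big[Au+b(u+r,u)\big]d\tau-\bA^1_{st}u_s-\bA^2_{st}u_s .
\end{equation}
Let $y^\eps_t=\eps^{-1/2}\int_0^tw^\eps_s\,ds$. Its canonical lift $Y^\eps$ is given by $Y^{\eps,1}=\delta y^\eps$ and $Y^{\eps,2}_{st}=\int_s^t\delta y^\eps_{s\tau}\otimes dy^\eps_\tau$. The following are Definitions~3.1 and~4.3 of \cite{DH}. Filtrations are complete and right-continuous, and
\[
\mathcal U:=C_{\rm weak}([0,T];H)\cap L^2(0,T;H^1)\subset C([0,T];H^{-1}).
\]

\begin{definition}\label{d:eps}
A \emph{probabilistically weak rough path solution} to \eqref{eq:u}--\eqref{eq:r} consists of a stochastic basis, a cylindrical Wiener process $W^\eps$ on it which drives \eqref{eq:w}, and adapted processes $u^\eps\in\mathcal U$ and $r^\eps\in L^2(0,T;H^\gamma)$. Almost surely, the remainder of $(u^\eps,r^\eps,Y^\eps)$ has locally finite $p/3$-variation in $H^{-3}$, and \eqref{eq:r} holds weakly: in $H^{-\theta_0}$ and for almost every $t$,
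\begin{equation}\label{eq:rweak}
\eps G(r^\eps_t-v^\eps_0)+\int_0^tr^\eps\,ds=\eps\int_0^tG\big[Av^\eps+b(u^\eps+v^\eps,v^\eps)\big]ds .
\end{equation}
\end{definition}

\begin{definition}\label{d:lim}
A \emph{probabilistically weak rough path solution} to \eqref{eq:lim} consists of a stochastic basis, a Wiener process $B$ on it with covariance $GQG^*$, and an adapted process $u\in\mathcal U$. Almost surely, the remainder of $(u,\bar r,(B^1,B^2))$ has locally finite $p/3$-variation in $H^{-3}$.
\end{definition}

The definition in \cite{DH} also lists the bound $\|\bA^{\eps,2,*}_{st}\varphi\|_{L^\infty}\lesssim|t-s|^{2\alpha}\|\varphi\|_{\theta_0+1}$ for the driver built from $Y^\eps$. For fixed $\eps$ this is automatic. Indeed, $y^\eps\in C^1([0,T];H^\sigma)$, and $\|b(f,b(g,\varphi))\|_{L^\infty}\lesssim\|f\|_\sigma\|g\|_\sigma\|\varphi\|_{\theta_0+1}$ because the Sobolev spaces of orders $\theta_0$ and $\theta_0-1$ are algebras.

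For fixed $\eps$, the rough formulation says nothing more than the equation itself.

\begin{lemma}\label{l:equiv}
Let $u\in\mathcal U$, $r\in L^2(0,T;H)$, and let $Y$ be the canonical lift of $y\in C^1([0,T];H^\sigma)$. Then $u^\natural$ has locally finite $p/3$-variation in $H^{-3}$ if and only if $\partial_tu=Au+b(u+\dot y+r,u)$ in $L^1(0,T;H^{-2})$.
\end{lemma}

\begin{proof}
Let $I_t=\delta u_{0t}-\int_0^t[Au+b(u+\dot y+r,u)]ds$. Then
\[
\|u^\natural_{st}-\delta I_{st}\|_{-3}=\Big\|\int_s^tb(\dot y_\tau,\delta u_{s\tau})d\tau-\bA^2_{st}u_s\Big\|_{-3}\lesssim|t-s|\Big(\sup_{s\le\tau\le t}\|\delta u_{s\tau}\|_{-2}+|t-s|\Big),
\]
so the Riemann sums of $u^\natural-\delta I$ tend to zero. If $u^\natural$ has finite $p/3$-variation on an interval, then its own Riemann sums tend to zero there, because $u^\natural$ is continuous and $p/3<1$. Hence $I=0$. Conversely, if $I=0$, the same bound gives $\|u^\natural_{st}\|_{-3}\lesssim\big(\int_s^t(1+\|\partial_tu\|_{-2})d\tau\big)^2$.
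\end{proof}

\section{Detailed presentation of main results}

The first statement is \cite[Theorem~4.4]{DH}. We write $B^\eps=GQ^{1/2}W^\eps$.

\begin{theorem}\label{thm:main}
Let $u_0^\eps$ and $\eps^{1/2}v_0^\eps$, $\eps\in(0,1)$, be bounded in $H$.
\begin{enumerate}
\item[(i)] There are probabilistically weak rough path solutions to \eqref{eq:u}--\eqref{eq:r} such that
\begin{equation}\label{eq:bd}
\sup_{t\le T}\|u^\eps_t\|_0^2+\int_0^T\|u^\eps\|_1^2\,dt\lesssim1\quad\text{a.s.},\qquad\E\int_0^T\|r^\eps\|_\gamma^2\,dt\lesssim1,
\end{equation}
with deterministic constants independent of $\eps$.
\item[(ii)] For any family of such solutions satisfying \eqref{eq:bd}, every sequence $\eps\to0$ has a subsequence along which $(u^\eps,B^\eps)$ converges in law in
\[
\big(C_{\rm weak}([0,T];H)\cap L^2(0,T;H)\big)\times C([0,T];H^\sigma)
\]
to a probabilistically weak rough path solution $(u,B)$ of \eqref{eq:lim}.
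\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{s:exist} and part (ii) in Section~\ref{s:limit}. The second statement is \cite[Theorem~4.1]{DH}. It is proved in Section~\ref{s:driver}.

\begin{theorem}\label{thm:driver}
Let all $w^\eps$, $\eps\in(0,1]$, be driven by the same $W$, and put $Y^0=(B^1,B^2)$. The map $\eps\mapsto Y^\eps$ has a version that is a.s.\ H\"older continuous from $[0,1]$ to $\mathcal C^\alpha([0,T];H^\sigma)$, and $\sup_\eps\big([Y^{\eps,1}]_\alpha+[Y^{\eps,2}]_{2\alpha}\big)$ has moments of all orders. In particular $Y^\eps\to Y^0$ a.s.\ and in every $L^q(\Omega)$, $q<\infty$, and $Y^0$ is geometric. Moreover,
\[
B^2_{st}=\int_s^t\delta B_{s\tau}\otimes\circ\,dB_\tau+(t-s)M,\qquad\langle M,e_k\otimes e_\ell\rangle=\tfrac12\big\langle(GQ_\infty-Q_\infty G^*)e_k,e_\ell\big\rangle .
\]
If $C$ is symmetric and commutes with $Q$, then $M=0$.
\end{theorem}

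\section{Estimates of the Ornstein--Uhlenbeck process}

Define
\[
z^\eps:=\eps^{1/2}Gw^\eps,\qquad\Sigma:=\int w\otimes w\,d\mu(w),\qquad Z^\eps:=w^\eps\otimes w^\eps-\Sigma .
\]
Applying $\eps^{1/2}G$ to \eqref{eq:w} gives
\begin{equation}\label{eq:yz}
y^\eps=B-z^\eps .
\end{equation}
In the next lemma, norms are taken in $H^\sigma$ or $H^\sigma\otimes H^\sigma$.

\begin{lemma}\label{l:OU}
For $q<\infty$ and $a>0$, uniformly in $\eps\in(0,1]$ and $0\le s\le t\le T$,
\begin{gather}
|w^\eps_t|_q\lesssim1,\qquad|\delta z^\eps_{st}|_q\lesssim\min(\eps,t-s)^{1/2},\qquad\E\sup_{t\le T}\|z_t^\eps\|_\sigma^2\lesssim\eps^{1/2},\label{eq:z}\\
\Big|\int_s^tZ^\eps d\tau\Big|_2^2\lesssim(t-s)\min(\eps,t-s),\label{eq:avg}\\
\log\E\exp\Big(a\eps^{-1/2}\int_s^t\|w^\eps\|_\sigma\,d\tau\Big)\lesssim1+\eps^{-1/2}(t-s).\label{eq:exp}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $\eps$. It\^o's isometry, \eqref{eq:ass} and Gaussianity give $|w_t|_q\lesssim1$, and hence $|z_t|_q\lesssim\eps^{1/2}$. If $t-s\le\eps$, then \eqref{eq:yz} gives $|\delta z_{st}|_q\lesssim(t-s)^{1/2}+\eps^{-1/2}(t-s)\lesssim(t-s)^{1/2}$. This proves the second bound in \eqref{eq:z}. It implies $|\delta z_{st}|_8\lesssim\eps^{1/4}(t-s)^{1/4}$, and the classical Kolmogorov criterion gives the third.

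Let $S=e^{C(t-s)/\eps}$. Then $w_t=Sw_s+\xi$, where $\xi$ is centered, is independent of $\mathcal F_s$, and satisfies $\E[\xi\otimes\xi]=\Sigma-(S\otimes S)\Sigma$. Therefore
\[
\E[Z_t\,|\,\mathcal F_s]=(S\otimes S)Z_s,\qquad\text{so}\qquad|\E\langle Z_t,Z_s\rangle|\lesssim e^{-2\iota(t-s)/\eps}.
\]
Integrating in both times gives \eqref{eq:avg}.

For \eqref{eq:exp} we use the Gaussian concentration inequality \cite[Theorem~5.5]{BLM13}, which does not depend on the dimension. It states that $\log\E e^{F(X)}\le\E F(X)+\lambda L^2/2$ if $F$ is $L$-Lipschitz and $X$ is a Gaussian vector whose covariance operator has norm $\lambda$. Take $X=w$ in $L^2(0,T;H^\sigma)$. By the decomposition above, its covariance kernel has norm $\lesssim e^{-\iota|t-s|/\eps}$, so $\lambda\lesssim\eps$. The exponent in \eqref{eq:exp} has Lipschitz constant $L\lesssim\eps^{-1/2}$ and mean $\lesssim\eps^{-1/2}(t-s)$.
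\end{proof}

\section{Existence and uniform estimates}\label{s:exist}

We prove Theorem~\ref{thm:main}(i) by the usual Galerkin and compactness argument \cite{FG95}. Fix $\eps$ and drop it from the notation.

\subsection{Uniform estimates of the Galerkin approximations}

Let $P_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. Since $C$ need not be defined on $H_n$, we truncate its inverse. By \eqref{eq:ass}, $\langle Gf,f\rangle\gtrsim\|Gf\|_\gamma^2$ for $f\in H^\sigma$. Hence $G_n=P_nG|_{H_n}$ is invertible. Writing $x=G_nf$, we see that $C_n=-G_n^{-1}$ satisfies $-\langle C_nx,x\rangle\gtrsim\|x\|_\gamma^2$, uniformly in $n$. With $v_n=\eps^{-1/2}w+r_n$, solve in $H_n\times H_n$
\[
\dot u_n=Au_n+P_nb(u_n+v_n,u_n),\qquad\dot r_n=\eps^{-1}C_nr_n+P_n\big[Av_n+b(u_n+v_n,v_n)\big],
\]
starting from $(P_nu_0,P_nv_0)$. The energy identity gives the first bound in \eqref{eq:bd} for $u_n$.

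Test the second equation with $\eps r_n$. After the cancellation in $b$, the terms without a sign are
\[
\eps^{1/2}\langle Aw+b(u_n+r_n,w),r_n\rangle+\langle b(w,w),r_n\rangle .
\]
Put $\rho=\|r_n\|_0^2$. Since $H^\sigma\subset W^{1,\infty}$, Young's inequality gives constants $c,K>0$, independent of $n$ and $\eps$, such that
\begin{equation}\label{eq:energy}
\eps\dot\rho+c\rho+c\|r_n\|_\gamma^2+2\eps\|r_n\|_1^2\le K(1+\|w\|_\sigma^4)+K\eps^{1/2}\|w\|_\sigma\,\rho .
\end{equation}
In particular the solutions are global. By Gronwall's lemma,
\[
\rho_t\lesssim\eps^{-1}\mathcal E_{0t}+\eps^{-1}\int_0^t\mathcal E_{st}(1+\|w_s\|_\sigma^4)\,ds,\qquad
\mathcal E_{st}:=\exp\Big(-\frac{c(t-s)}\eps+\frac K{\eps^{1/2}}\int_s^t\|w\|_\sigma d\tau\Big).
\]
For any constant $K'$ we have $K'\eps^{-1/2}\le c/(2\eps)+K'^2/(2c)$. Thus \eqref{eq:exp} yields $|\mathcal E_{st}|_4\lesssim e^{-c(t-s)/(2\eps)}$, and so $\int_0^T|\rho_t|_2\,dt\lesssim1$. Now integrate \eqref{eq:energy} over $\Omega\times(0,T)$ and apply the Cauchy--Schwarz inequality to its last term. This gives the second bound in \eqref{eq:bd} for $r_n$.

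\subsection{Removal of the truncation}

Applying $\eps G_n$ to the equation for $r_n$ gives, for $j\le n$,
\begin{equation}\label{eq:gal}
\eps\frac d{dt}\langle r_n,G^*e_j\rangle+\langle r_n,e_j\rangle=\eps\big\langle Av_n+b(u_n+v_n,v_n),P_nG^*e_j\big\rangle,
\end{equation}
and $P_nG^*e_j\to G^*e_j$ in $H^{\theta_0}$. The vectors $G^*e_j$ span a dense subspace of $H$. Indeed, let $x\in H$ with $Gx=0$. The inequality $\langle G(x+\lambda f),x+\lambda f\rangle\ge0$, valid for all $\lambda\in\mathbb{R}$ and $f\in H^\sigma$, forces $\langle Gf,x\rangle=0$. So $x$ is orthogonal to the domain of $C$, and $x=0$.

Consider the event $\{\sup_t\|w_t\|_\sigma\le R\}$. On it, $u_n$ and $r_n$ are bounded in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$, by the energy estimates. For each $j$, the functions $\langle u_n,e_j\rangle$ and $\langle r_n,G^*e_j\rangle$ are Lipschitz there, uniformly in $n$. By the Arzel\`a--Ascoli theorem, $(u_n,r_n)$ is therefore tight in $C([0,T];H^{-1})^2$.

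By Skorokhod's theorem we may assume that a subsequence of $(u_n,r_n,w,W)$ converges a.s., where $W$ is identified with its sequence of coordinates. By interpolation, $u_n$ and $r_n$ also converge in $L^2(0,T;H)$. Using \eqref{eq:b}, we pass to the limit in the equation for $u_n$ and in \eqref{eq:gal}, and obtain \eqref{eq:u} and \eqref{eq:rweak}. The bounds \eqref{eq:bd} follow from lower semicontinuity and Fatou's lemma. Independence of the increments of $W$ from the past is preserved under convergence in law. Hence the limit $W$ is a Wiener process for the augmented filtration generated by the limit processes. Lemma~\ref{l:equiv} completes the proof of Theorem~\ref{thm:main}(i).\qed

\section{Tightness and passage to the limit}\label{s:limit}

We prove Theorem~\ref{thm:main}(ii). Take a family of solutions satisfying \eqref{eq:bd}.

\subsection{Integration by parts and tightness}

In this subsection we drop the index $\eps$, and all constants are independent of it. By Lemma~\ref{l:equiv}, $\partial_tu=f+\eps^{-1/2}b(w,u)$ with $f=Au+b(u+r,u)$. By \eqref{eq:b} and \eqref{eq:bd},
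\begin{equation}\label{eq:f}
\|f\|_{-3}\lesssim1+\|r\|_0,\qquad\int_0^T\|f\|_{-2}\,dt\lesssim1+\|r\|_{L^2(0,T;H)} .
\end{equation}
The path $u$ is adapted and absolutely continuous in $H^{-2}$. By \eqref{eq:yz}, $z$ is a semimartingale in $H^\sigma$ with $z_0=0$ and $dz=dB-\eps^{-1/2}w\,dt$. Since $b:H^\sigma\times H^{-2}\to H^{-3}$ is bounded and $\eps^{-1/2}z=Gw$, the product rule gives
\[
d\,b(z,u)=b(dB,u)-\eps^{-1/2}b(w,u)\,dt+b(z,f)\,dt+b(Gw,b(w,u))\,dt .
\]
Adding this to the equation for $u$ cancels the singular term:
\begin{equation}\label{eq:key}
u_t=u_0+\int_0^t\big[Au+b(u+r,u)+A^2(w\otimes Gw,u)\big]ds+\int_0^tb(dB,u)+R_t,
\end{equation}
where $R_t=\int_0^tb(z,f)\,ds-b(z_t,u_t)$. By Lemma~\ref{l:b}, \eqref{eq:z} and \eqref{eq:f},
\begin{equation}\label{eq:R}
\E\sup_{t\le T}\|R_t\|_{-3}\lesssim\E\Big[\sup_{t\le T}\|z_t\|_\sigma\big(1+\|r\|_{L^2(0,T;H)}\big)\Big]\lesssim\eps^{1/4}.
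\end{equation}

The drift in \eqref{eq:key} has $H^{-3}$ norm $\lesssim1+\|r\|_0+\|w\|_\sigma^2$, which is bounded in $L^2(\Omega\times(0,T))$. The integrand $b(\cdot,u_s)$ of the stochastic integral is bounded in $\mathcal L(H^\sigma,H^{-1})$. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, $u-R$ is therefore bounded in $L^2(\Omega;C^{1/4}([0,T];H^{-3}))$. Together with \eqref{eq:R}, this shows that $u^\eps$ is tight in $C([0,T];H^{-4})$ along any sequence $\eps\to0$.

\subsection{Passage to the limit}

Apply Skorokhod's theorem to $(u^\eps,B^\eps,\eps r^\eps,\eps w^\eps)$ in the Polish space
\[
C([0,T];H^{-4})\times C([0,T];H^\sigma)\times L^2(0,T;H)\times L^2(0,T;H^\sigma).
\]
The last two components tend to zero, and serve only to carry $r^\eps$ and $w^\eps$ to the new probability space. Along a subsequence, we may thus assume that $(u^\eps,B^\eps)\to(u,B)$ a.s. As in Section~\ref{s:exist}, $B^\eps$ and $B$ are Wiener processes for the augmented filtrations generated by $(u^\eps,B^\eps)$ and $(u,B)$ respectively. The identities \eqref{eq:rweak} and \eqref{eq:key} and all our estimates depend only on the laws, so they remain true.

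The limit $u$ inherits the first bound in \eqref{eq:bd}, so $u\in\mathcal U$. By this bound and interpolation, $u^\eps\to u$ a.s.\ in $C_{\rm weak}([0,T];H)$, in $C([0,T];H^{-1})$ and in $L^2(0,T;H)$. In the last two spaces the convergence also holds in $L^2(\Omega)$, by dominated convergence. This proves the convergence in law. We now identify the limit of \eqref{eq:key}.

\medskip\noindent
\emph{The drift.} The sequence $Z^\eps$ is bounded in $L^2(\Omega\times(0,T);H^\sigma\otimes H^\sigma)$, and by \eqref{eq:avg} it converges weakly to zero. Both $w\otimes Gw$ and $Gb(w,w)$ are bounded linear functions of $w\otimes w$, the latter by Lemma~\ref{l:b}. Hence
\[
w^\eps\otimes Gw^\eps\rightharpoonup D,\qquad Gb(w^\eps,w^\eps)\rightharpoonup\bar r\qquad\text{weakly in }L^2(\Omega\times(0,T)).
\]
Expanding $v^\eps=\eps^{-1/2}w^\eps+r^\eps$ and using \eqref{eq:b}, we find
\[
\big\|\eps[Av^\eps+b(u^\eps+v^\eps,v^\eps)]-b(w^\eps,w^\eps)\big\|_{-\theta_0}\lesssim\eps^{1/2}\big(1+\|w^\eps\|_0^2+\|r^\eps\|_0^2\big).
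\]
So \eqref{eq:rweak} shows that $\int_0^t[r^\eps-Gb(w^\eps,w^\eps)]ds\to0$ in $L^1(\Omega\times(0,T);H^{-\theta_0})$. Since $r^\eps$ is bounded in $L^2(\Omega\times(0,T);H)$, it converges weakly to $\bar r$ in that space.

Tested against a smooth field, each nonlinear drift term in \eqref{eq:key} is a bounded bilinear form. One argument is $u^\eps$, which converges strongly in $L^2(\Omega\times(0,T);H)$. The other is $u^\eps+r^\eps$ or $w^\eps\otimes Gw^\eps$, which converge weakly. For each $t$, the tested drift integral therefore converges weakly in $L^1(\Omega)$ to the same expression with $u$, $\bar r$ and $D$.

\medskip\noindent
\emph{The stochastic integral.} Let $\osc_h(u)=\sup_{|t-s|\le h}\|\delta u_{st}\|_{-1}$. For a partition $\pi$ of an interval $J$, with mesh $h$, It\^o's isometry gives
\begin{equation}\label{eq:riem}
\E\Big\|\int_Jb(dB,u)-\sum_{[s,t]\in\pi}b(\delta B_{st},u_s)\Big\|_{-2}^2\lesssim\E\osc_h(u)^2,
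\end{equation}
and the same holds for $(u^\eps,B^\eps)$. For fixed $\pi$, the sums converge a.s.\ as $\eps\to0$, and $\E\osc_h(u^\eps)^2\to\E\osc_h(u)^2$. The last quantity tends to zero with $h$. So the stochastic integrals converge in probability. They are bounded in $L^2(\Omega;H^{-2})$, so they also converge in $L^1(\Omega;H^{-2})$.

\medskip
With \eqref{eq:R}, we conclude that $u$ solves the It\^o equation
\begin{equation}\label{eq:ito}
u_t=u_0+\int_0^tF\,ds+N_t,\qquad F:=Au+b(u+\bar r,u)+A^2(D,u),\qquad N_t:=\int_0^tb(dB,u).
\end{equation}

\subsection{Rough formulation of the limit}

Let $u^\natural$ be the remainder of $(u,\bar r,(B^1,B^2))$. Since $u\in L^2(0,T;H^1)$ and $\bar r\in H^1$, we have $F\in L^1(0,T;H^{-1})$ by \eqref{eq:b} and Lemma~\ref{l:b}. Hence
\[
\omega(s,t):=\int_s^t(1+\|F\|_{-1})\,d\tau
\]
is a control. We show that $\|u^\natural_{st}\|_{-3}\lesssim\omega(s,t)^{3\alpha}$ a.s. Constants in pathwise bounds may now be random.

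Put $u^\sharp_{st}=\delta u_{st}-\bA^1_{st}u_s=\int_s^tF\,d\tau+\int_s^tb(dB_\tau,\delta u_{s\tau})$. Insert \eqref{eq:ito} in the last integral, and integrate its absolutely continuous part by parts:
\[
u^\sharp_{st}=\int_s^tF\,d\tau+\int_s^tb(\delta B_{\tau t},F_\tau)\,d\tau+\int_s^tb(dB_\tau,\delta N_{s\tau}).
\]
The martingale $(N,B)$ in $H^{-1}\times H^\sigma$ has a bounded integrand, so its It\^o lift is a rough path by Section~\ref{s:RP}. By Lemma~\ref{l:b}, the last term above is the image of $\int_s^t\delta N_{s\tau}\otimes dB_\tau$ under a bounded linear map into $H^{-2}$. Consequently
\[
\|\delta u_{st}\|_{-1}\lesssim\omega(s,t)^\alpha,\qquad\|u^\sharp_{st}\|_{-2}\lesssim\omega(s,t)^{2\alpha}.
\]
Chen's relation and \eqref{eq:urd} now give
\[
\delta u^\natural_{s\theta t}=\bA^1_{\theta t}u^\sharp_{s\theta}+\bA^2_{\theta t}\delta u_{s\theta},\qquad\|\delta u^\natural_{s\theta t}\|_{-3}\lesssim\omega(s,t)^{3\alpha}.
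\]

By the sewing lemma and continuity, it remains to show that the Riemann sums of $u^\natural$ over any fixed interval tend to zero in probability. By \eqref{eq:lift} and \eqref{eq:ito},
\[
u^\natural_{st}=\int_s^tb(dB_\tau,\delta u_{s\tau})+\int_s^tA^2(D,\delta u_{s\tau})\,d\tau-A^2\Big(\int_s^t\delta B_{s\tau}\otimes dB_\tau,\,u_s\Big).
\]
Sum this over a partition of mesh $h\to0$. The first sum tends to zero by \eqref{eq:riem}. The second has $H^{-3}$ norm $\lesssim\osc_h(u)$. The third is a sum of martingale differences with second moments $\lesssim(t-s)^2$, so its second moment is $\lesssim h$.

Thus $\|u^\natural_{st}\|_{-3}\lesssim\omega(s,t)^{3/p}$, and $u^\natural$ has finite $p/3$-variation on all of $[0,T]$. So $(u,B)$ is a solution in the sense of Definition~\ref{d:lim}, and Theorem~\ref{thm:main} is proved.\qed

\section{Convergence of the rough driver}\label{s:driver}

We prove Theorem~\ref{thm:driver}. The scheme is that of \cite{FGL15} and \cite[Section~6]{DH}. The main change is that we differentiate $z^\eps$ in $\eps$, which removes the need for condition (2.6) of \cite{DH}. All random variables below lie in the Wiener chaoses of order at most two, so their $L^q(\Omega)$ norms are equivalent.

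\medskip\noindent
\emph{Step 1: comparison with $\eps=0$.} By \eqref{eq:yz}, $Y^{\eps,1}-B^1=-\delta z^\eps$. An integration by parts, with $\dot y^\eps\otimes z^\eps=w^\eps\otimes Gw^\eps$, gives
\[
Y^{\eps,2}_{st}-B^2_{st}=-\int_s^t\delta z^\eps_{s\tau}\otimes dB_\tau+(\mathrm{Id}\otimes G)\int_s^tZ^\eps d\tau-\delta y^\eps_{st}\otimes z^\eps_t .
\]
We have $|z^\eps_t|_4\lesssim\eps^{1/2}$ and $|\delta y^\eps_{st}|_4\lesssim\min(\eps^{-1/2}(t-s),(t-s)^{1/2})$. Hence \eqref{eq:z} and \eqref{eq:avg} yield
\begin{equation}\label{eq:Y0}
|Y^{\eps,k}_{st}-B^k_{st}|_2\lesssim(t-s)^{(k-1)/2}\min(\eps,t-s)^{1/2},\qquad k=1,2 .
\end{equation}
In particular $|Y^{\eps,k}_{st}|_2\lesssim(t-s)^{k/2}$, uniformly in $\eps\in[0,1]$.

\medskip\noindent
\emph{Step 2: dependence on $\eps$.} Let $0<\eps<\eta\le1$, $h=\eta-\eps$ and $\Delta=y^\eps-y^\eta=z^\eta-z^\eps$. We have $z^\eps_t=\int_0^te^{C(t-s)/\eps}GQ^{1/2}dW_s$ and $\partial_\eps(e^{C\tau/\eps}G)=\tau\eps^{-2}e^{C\tau/\eps}$. By It\^o's isometry and Minkowski's inequality,
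\[
|\Delta_t|_2\lesssim\int_\eps^\eta\Big(\int_0^\infty\tau^2\lambda^{-4}e^{-2\iota\tau/\lambda}d\tau\Big)^{1/2}d\lambda\lesssim\eps^{-1/2}h .
\]
Moreover $|\dot y^\eps_\tau|_4+|\dot y^\eta_\tau|_4\lesssim\eps^{-1/2}$, and
\[
Y^{\eps,2}_{st}-Y^{\eta,2}_{st}=\int_s^t\big(\delta\Delta_{s\tau}\otimes\dot y^\eps_\tau+\dot y^\eta_\tau\otimes\delta\Delta_{\tau t}\big)d\tau .
\]
Combining these bounds with \eqref{eq:Y0}, we get
\[
|Y^{\eps,k}_{st}-Y^{\eta,k}_{st}|_2\lesssim\min(h/\eps,\eta^{1/2})\lesssim h^{1/3},\qquad k=1,2 .
\]
For the last inequality, use the first entry of the minimum if $\eps\ge h^{2/3}$, and the second otherwise. By \eqref{eq:Y0}, the bound $h^{1/3}$ also holds for $\eps=0$.

Fix $\beta\in(\alpha,1/2)$ and put $\kappa=(1-2\beta)/3$. Interpolation with Step~1 gives $|Y^{\eps,k}_{st}-Y^{\eta,k}_{st}|_q\lesssim h^\kappa(t-s)^{k\beta}$. By the criterion of Section~\ref{s:RP},
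\[
\big|[Y^{\eps,k}-Y^{\eta,k}]_{k\alpha}\big|_q\lesssim|\eps-\eta|^\kappa,\qquad\eps,\eta\in[0,1],\quad q<\infty .
\]
The classical Kolmogorov criterion in the variable $\eps$, with $q>1/\kappa$, gives the H\"older continuous version and the moments of the supremum.

\medskip\noindent
\emph{Step 3: the area correction.} Converting the It\^o integral in \eqref{eq:lift} gives the Stratonovich formula, with $M$ equal to $D$ minus a symmetric tensor. The symmetric part of $Y^{\eps,2}_{st}$ is $\frac12Y^{\eps,1}_{st}\otimes Y^{\eps,1}_{st}$. This identity passes to the limit, and it also holds for the Stratonovich lift. So $M$ is antisymmetric, and therefore equals the antisymmetric part of $D$. Since $\langle D,e_k\otimes e_\ell\rangle=\langle GQ_\infty e_k,e_\ell\rangle$, the formula for $M$ follows. If $C$ is symmetric and commutes with $Q$, then $Q_\infty=\frac12GQ$ and $M=0$.\qed

\end{document}
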